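# Complete cover spaces are locales over the filters of truth values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev proved constructively that proper, strongly regular, strongly complete cover spaces are equivalent to proper regular locales. We extend this equivalence to *all* complete cover spaces. They correspond to an explicitly axiomatized full subcategory of locales over Φ, the locale of filters of truth values. Both equivalences are instances of one general theorem. We also show that a base locale is unavoidable and that our subcategory is maximal.

## 1. Introduction

We work in the internal logic of an elementary topos, without choice or excluded middle. A natural numbers object is needed only for Theorem C(2).

We write $\Omega$ for the set of truth values, $2=\{\bot,\top\}\subseteq\Omega$, and $U|p=\{x\in U: p\}$ for $p\in\Omega$. The notation $U\between V$ means that $U\cap V$ is inhabited. The down-set generated by $E$ is ${\downarrow}E$, and the image of $E$ under $h$ is $h[E]$. The unique frame homomorphism out of $\Omega$ is written $!$.

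### Cover spaces

The following notions are due to Isaev [1]. A *precover space* is a set $X$ with a collection of covers, called *Cauchy*, such that:

- **(CT)** $\{X\}$ is Cauchy.
- **(CE)** A family refined by a Cauchy cover is Cauchy.
- **(CG)** If $C$ and all $D_U$ ($U\in C$) are Cauchy, so is $\{U\cap V: U\in C,\ V\in D_U\}$.

A *cover map* is a function that pulls Cauchy covers back to Cauchy covers. Write $V\prec U$ if $\{W: W\between V\Rightarrow W\subseteq U\}$ is Cauchy. Then $X$ is:

- a *cover space* if $\{V:\exists U\in C,\ V\prec U\}$ is Cauchy whenever $C$ is;
- *complete* if it is a cover space and every filter of inhabited sets that meets all Cauchy covers contains $\hat x=\{U:\{x\}\prec U\}$ for exactly one $x$;
- *strongly regular* if the cover space axiom holds with $V\prec U$ replaced by "$\{X\setminus V,U\}$ is Cauchy";
- *strongly complete* if it is strongly regular and the completeness condition holds with "filter of inhabited sets" replaced by "filter not containing $\varnothing$";
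- *proper* if $C$ is Cauchy whenever $C\cup\{\varnothing\}$ is.

### Previous results

Palmgren [3] embedded locally compact metric spaces fully faithfully into locales, using Vickers's localic completion [5]. Kawai [4] extended this to locally compact uniform spaces. Henry [6] and Manuell [7] developed completions of overt metric and uniform locales. For cover spaces, the strongest result I know is the following; see [2] for its formalization.

**Theorem (Isaev [1, Theorem 7.13]).** Give the points of a locale the Cauchy covers refined by its open covers. This functor is an equivalence from proper regular locales to proper strongly complete cover spaces. Here a locale is *proper* if every open without points is $0$.

Each hypothesis excludes basic examples. For $p\in\Omega$, let $I_p$ be the set $\{*\}|p$, where a family is Cauchy if it has the whole set as a member. Let $D_p$ be the quotient of $\{0,1\}$ in which $0=1$ iff $p$, with all covers Cauchy. Both are complete cover spaces. However:

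- If $D_p$ is strongly regular, the cover by singletons gives $p\vee\neg p$. So even discrete spaces are not all included.
- $I_p$ is strongly regular, but if it is strongly complete, the filter $\{I_p\}$ gives $\neg\neg p\Rightarrow p$.
- $I_\bot$ is not proper.

### New results

Let $\Phi$ be the locale whose opens are the down-sets of $\Omega$. Its points are the filters of $\Omega$. A locale over $\Phi$ is a locale $M$ with a map $\delta:\Omega\to\mathcal OM$ preserving finite meets.

Let $PM$ be the set of points $x:\mathcal OM\to\Omega$ with $x(\delta p)=p$ for all $p$, and put $e(a)=\{x\in PM:x(a)\}$. A family of subsets of $PM$ is Cauchy if it is refined by $e[E]$ for an open cover $E$ of $M$. For opens $a,b$, write $b\prec a$ if
$$\bigvee\{w:\exists p,\ w\wedge b\le\delta p\ \text{ and }\ w\wedge\delta p\le a\}=1.$$

**Theorem A.** *The functor $P$ is an equivalence onto the category of all complete cover spaces from the full subcategory of $\mathbf{Loc}/\Phi$ defined by these conditions:*

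1. *$a=\bigvee\{b:b\prec a\}$ for every open $a$.*
2. *If $e(a)\subseteq PM|p$, then $a\le\delta p$.*
3. *If $b\prec\bigvee E$, then $\bigvee_{a\in E}(b\to a)=1$.*

This is a case of the next theorem, whose terms are defined in §§2–3.

**Theorem B.** *For every truth site $(T,J)$ with base locale $B$, the functor $P$ is an equivalence from admissible locales over $B$ to saturated $T$-complete precover spaces.*

Put $J_0=\{(\bot,\varnothing)\}$ and $J_1=\{(p,\{\top\}|p):p\in\Omega\}$. Theorem B has the following instances.

| $(T,J)$ | Base $B$ | Cover spaces obtained |
|---|---|---|
| $(2,J_0)$ | $1$ | proper strongly complete (exactly Isaev's theorem) |
| $(2,\varnothing)$ | Sierpiński locale | all strongly complete |
| $(\Omega,J_0)$ | a closed sublocale of $\Phi$ | all proper complete |
| $(\Omega,\varnothing)$ | $\Phi$ | all complete (Theorem A) |
| $(\Omega,J_1)$ | $1$ | overt complete (§4) |

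The last row is a second equivalence with ordinary locales. It includes all discrete locales and the localic completion of every uniform space.

**Theorem C.**

1. *Suppose Isaev's functor is faithful on a full subcategory of $\mathbf{Loc}$ whose essential image contains all proper complete cover spaces. Then excluded middle holds. The essential image cannot contain all complete cover spaces.*
2. *Suppose a full subcategory $\mathcal K\subseteq\mathbf{Loc}/\Phi$ contains the locales of Theorem A, and $P:\mathcal K\to\mathbf{Precov}$ is fully faithful. Then $\mathcal K$ has no other objects.*

Under excluded middle, Isaev's theorem misses only $I_\bot$. The gain in Theorems A and B thus lies in the constructive setting for which cover spaces were introduced.

Several ideas come from earlier work. Presenting a completion by regular Cauchy filters follows [5, 6, 7]. Frame-valued filters and their regularization are familiar from the work of Banaschewski, Hong and Pultr on nearness frames. Axiom (CG) is the local fineness of Ginsburg and Isbell, whose connection with locales is studied in [8]. Theorem C(2) is inspired by the classical characterization of regularity through extension of maps; see [10].

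## 2. Covering semilattices

A *truth site* $(T,J)$ consists of:

- a subset $T\subseteq\Omega$ closed under finite meets, so that $\top\in T$;
- a set $J$ of pairs $(p,Q)$ with $p\in T$, $Q\subseteq T$ and $p\le\bigvee Q$ in $\Omega$.

Fix a truth site. Its *base* $B$ is the locale presented by the meet-semilattice $T$ and the relations $p\le\bigvee Q$ for $(p,Q)\in J$. So a locale over $B$ is a locale $M$ with a finite-meet-preserving map $\delta:T\to\mathcal OM$ such that $\delta p\le\bigvee\delta[Q]$ for all $(p,Q)\in J$.

Maps over $B$ are given by *$B$-homomorphisms*, meaning frame homomorphisms that commute with $\delta$. A discrete locale $X$ lies over $B$ via $\delta p=X|p$. In particular, $\Omega=\mathcal O1$ carries $\delta p=p$.

A *covering semilattice* is a meet-semilattice $A$ with top, a finite-meet-preserving map $\delta:T\to A$, and a collection of subsets called *covers*. We require that $\{1\}$ is a cover, that a set refined by a cover is a cover, and:

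- **(G)** If $C$ is a cover and $\{w:c\wedge w\in{\downarrow}E\}$ is a cover for each $c\in C$, then $E$ is a cover.

A *morphism* preserves finite meets, $\delta$ and covers. We use two examples:

- the power set $\wp X$ of a precover space, with its Cauchy covers and $\delta p=X|p$;
- the frame $\mathcal OM$ of a locale over $B$, with its open covers.

Throughout, $M$ and $N$ denote locales over $B$.

Call a down-set $I\subseteq A$ an *ideal* if it is closed under these rules:

- (i) If $C$ is a cover and $b\wedge c\in I$ for all $c\in C$, then $b\in I$.
- (ii) If $(p,Q)\in J$, $b\le\delta p$, and $b\wedge\delta q\in I$ for all $q\in Q$, then $b\in I$.

Write $b\lhd E$ if $b$ lies in the least ideal containing $E$. This relation is transitive: if $b\lhd E$ and $a\lhd E'$ for all $a\in E$, then $b\lhd E'$.

**Lemma 2.1.**

(a) *$b\lhd E$ iff $h(b)\le\bigvee h[E]$ for all $M$ and all morphisms $h:A\to\mathcal OM$.*

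(b) *If $J=\varnothing$, then $b\lhd E$ iff $\{w:b\wedge w\in{\downarrow}E\}$ is a cover. If $J=J_0$, the same holds with $E\cup\{\delta\bot\}$ in place of $E$ in the second condition.*

*Proof.* (a) For each $h$, the set $\{b:h(b)\le\bigvee h[E]\}$ is an ideal containing $E$.

Conversely, (i) and (ii) describe a meet-stable coverage. By the coverage theorem [9, II.2.11], the ideals form a frame, and the map $h$ sending $b$ to the ideal it generates preserves finite meets and sends these coverings to joins. So $h\delta$ defines a locale over $B$, and $h$ is a morphism. For this $h$, the inequality says $b\lhd E$.

(b) Let $I$ be the set of $b$ for which the displayed family is a cover. By (i), $I$ lies in every ideal containing $E$. It is a down-set containing $E$, and it is closed under (i) by (G). For $J_0$, rule (ii) says only that ideals contain $\delta\bot$. ∎

Define
$$S(b,a)=\{w:\exists p\in T,\ w\wedge b\le\delta p\ \text{ and }\ w\wedge\delta p\le a\}.$$
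From now on, $b\prec a$ means that $S(b,a)$ is a cover. Put $E^\prec=\{b:\exists a\in E,\ b\prec a\}$. Call $A$ *regular* if $C^\prec$ is a cover whenever $C$ is.

**Lemma 2.2.**

(a) *If $b'\le b\prec a\le a'$, then $b'\prec a'$. If $b\prec a$ and $b'\prec a'$, then $b\wedge b'\prec a\wedge a'$. Also $\delta p\prec\delta p$, and morphisms preserve $\prec$.*

(b) *If $g\le h$ are morphisms $A\to\mathcal OM$ and $b\prec a$, then $h(b)\le g(a)$.*

*Proof.* (a) The first claim follows from $S(b,a)\subseteq S(b',a')$. For the second, if $p$ witnesses $w\in S(b,a)$ and $p'$ witnesses $w'\in S(b',a')$, then $p\wedge p'$ witnesses $w\wedge w'\in S(b\wedge b',a\wedge a')$. Now apply (G). Finally, $1\in S(\delta p,\delta p)$, and $h[S(b,a)]\subseteq S(hb,ha)$ for any morphism $h$.

(b) Let $p$ witness $w\in S(b,a)$. Then $h(b)\wedge g(w)\le h(b\wedge w)\le\delta p$. Hence
$$h(b)\wedge g(w)\le g(w\wedge\delta p)\le g(a).$$
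The elements $g(w)$ have join $1$, so $h(b)\le g(a)$. ∎

Taking $g=h=\mathrm{id}$ shows that $b\prec a$ implies $b\le a$ in both examples. For $\wp X$, the target is the frame of the discrete locale $X$.

For a morphism $h:A\to\mathcal OM$, put
$$h^\circ(a)=\bigvee_{b\prec a}h(b).$$
Call $h$ *round* if $h=h^\circ$.

**Lemma 2.3.** *If $A$ is regular, then $h^\circ$ is the least morphism below $h$, and the only round morphism below $h$.*

*Proof.* By Lemma 2.2, $h^\circ\le h$, and $h^\circ$ preserves finite meets and $\delta$. It preserves covers because $\bigvee h^\circ[C]=\bigvee h[C^\prec]$.

If $g\le h$ is a morphism, then $h^\circ\le g$ by Lemma 2.2(b). Taking $g=h^{\circ\circ}$ shows that $h^\circ$ is round. If $g\le h$ is round, then also $g=g^\circ\le h^\circ$. ∎

A precover space $X$ is *$T$-regular* if $\wp X$ is regular. It is *saturated* if $X\lhd C$ implies that $C$ is Cauchy.

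Morphisms $\wp X\to\Omega$ are the filters $F$ that meet every Cauchy cover and satisfy $X|p\in F\Rightarrow p$ for $p\in T$. The principal filter $\dot x$ is one. For $T$-regular $X$, put $\hat x=\dot x^\circ$. By Lemma 2.3 this is the least subfilter of $\dot x$ meeting all Cauchy covers. That description does not involve $T$, so the notation agrees with §1.

Call $X$ *$T$-complete* if it is $T$-regular and every morphism $\wp X\to\Omega$ contains $\hat x$ for exactly one $x$. By Lemma 2.3, the latter condition says that $x\mapsto\hat x$ is a bijection onto the round morphisms $\wp X\to\Omega$.

## 3. Proof of Theorem B

Let $PM$ be the set of $B$-homomorphisms $\mathcal OM\to\Omega$. The map $e(a)=\{x:x(a)\}$ is a frame homomorphism $\mathcal OM\to\wp(PM)$, with a right adjoint $e_*$.

Declare $C$ Cauchy if it is refined by $e[E]$ for an open cover $E$. Equivalently, $\bigvee e_*[C]=1$. Since $e_*$ preserves finite meets, this defines a precover space, and $e$ is a morphism.

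A map $g:M\to N$ over $B$ gives $Pg(x)=xg^*$. This is a cover map, because $(Pg)^{-1}e=eg^*$.

Call $M$ *admissible* if it satisfies:

- **(A1)** $a=\bigvee\{b:b\prec a\}$ for all $a$.
- **(A2)** $e(a)\subseteq PM|p$ implies $a\le\delta p$, for all $p\in T$.
- **(A3)** $b\prec\bigvee E$ implies $b\lhd E$.

Condition (A2) says that $e_*(PM|p)=\delta p$, that is, that $e_*$ is a morphism.

**Lemma 3.1.** *Let $N$ satisfy (A1). Every morphism $h:\mathcal ON\to\mathcal OM$ lies above at most one $B$-homomorphism. Such a homomorphism exists for all $M$ and $h$ iff $N$ satisfies (A3).*

*Proof.* By (A1), $\mathcal ON$ is regular and every $B$-homomorphism out of it is round. Lemma 2.3 gives uniqueness.

Assume (A3), and let $b\prec\bigvee E=\bigvee E^\prec$. Then $b\lhd E^\prec$, so
$$h(b)\le\bigvee h[E^\prec]=\bigvee h^\circ[E].$$
Taking the join over $b$ shows that $h^\circ$ preserves joins. It is therefore a $B$-homomorphism.

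Conversely, suppose every $h$ lies above a $B$-homomorphism $g$. If $b\prec\bigvee E$, Lemma 2.2(b) gives $h(b)\le g(\bigvee E)\le\bigvee h[E]$. So $b\lhd E$ by Lemma 2.1. ∎

**Proposition 3.2.** *Let $N$ satisfy (A1) and (A3). Let $i:X\to PM$ be a function from a set, and let $r:\wp X\to\mathcal OM$ be the right adjoint of $i^{-1}e$. Suppose $r(X|p)=\delta p$ for all $p\in T$.*

*Then $g\mapsto Pg\circ i$ is a bijection from maps $M\to N$ over $B$ onto the functions $f:X\to PN$ for which $h_f=rf^{-1}e$ preserves covers.*

*Proof.* For any $f$ and $g$, adjointness shows that $g^*\le h_f$ iff $i(x)g^*\le f(x)$ for all $x$. Both sides of the last inequality are $B$-homomorphisms $\mathcal ON\to\Omega$. By uniqueness in Lemma 3.1, the inequality forces equality. Thus
$$g^*\le h_f\iff f=Pg\circ i.$$
If these conditions hold, $h_f$ preserves covers because $g^*$ does. Conversely, if $h_f$ preserves covers, it is a morphism, and Lemma 3.1 supplies exactly one such $g$. ∎

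For a $T$-regular space $X$, let $LX$ be the locale presented by generators $\langle U\rangle$, for $U\subseteq X$, and the relations
$$\langle X\rangle=1,\qquad \langle U\cap V\rangle=\langle U\rangle\wedge\langle V\rangle,\qquad \langle U\rangle=\bigvee_{V\prec U}\langle V\rangle,$$
$$\bigvee_{U\in C}\langle U\rangle=1\quad(C\text{ Cauchy}),\qquad \langle X|p\rangle\le\bigvee_{q\in Q}\langle X|q\rangle\quad((p,Q)\in J).$$
It lies over $B$ via $\delta p=\langle X|p\rangle$, and every open is a join of generators. Maps $M\to LX$ over $B$ correspond to round morphisms $\wp X\to\mathcal OM$. In particular, $\eta(x)=\hat x$ defines a function $\eta:X\to PLX$.

**Lemma 3.3.**

(a) *$\eta^{-1}e(a)\subseteq U$ iff $a\le\langle U\rangle$.*

(b) *If $V\prec U$ and $\langle U\rangle\le\bigvee_{W\in E}\langle W\rangle$, then $V\lhd E$. In particular, $\bigvee_{W\in E}\langle W\rangle=1$ iff $X\lhd E$.*

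(c) *$LX$ is admissible.*

*Proof.* (a) We have $\eta^{-1}e\langle U\rangle=\bigcup_{V\prec U}V\subseteq U$, which gives one direction. For the other, $a$ is the join of the $\langle V\rangle$ with $V\prec W$ and $\langle W\rangle\le a$ for some $W$. Every such $V$ lies in $\eta^{-1}e(a)$, hence in $U$.

(b) Let $h:\wp X\to\mathcal OM$ be a morphism. The round morphism $h^\circ$ extends to a frame homomorphism on $\mathcal OLX$. Therefore
$$h(V)\le h^\circ(U)\le\bigvee h^\circ[E]\le\bigvee h[E].$$
Apply Lemma 2.1. The last assertion follows from $X\prec X$ and from Lemma 2.1 applied to the morphism $\langle-\rangle$.

(c) Condition (A1) holds because $V\prec U$ implies $\langle V\rangle\prec\langle U\rangle$. Condition (A2) follows from (a) with $U=X|p$.

For (A3), let $h:\mathcal OLX\to\mathcal OM$ be a morphism. Then $(h\langle-\rangle)^\circ$ extends to a $B$-homomorphism $g$ with $g\le h$ on generators. Since $g$ preserves joins and $h$ is monotone, $g\le h$ everywhere. Apply Lemma 3.1. ∎

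**Proof of Theorem B.** Proposition 3.2 with $i=\mathrm{id}$ shows that $P$ is fully faithful on admissible locales. Indeed, $e_*f^{-1}e$ preserves covers exactly when $f$ is a cover map.

Let $M$ be admissible and put $X=PM$. We check that $X$ lies in the stated category.

*It is $T$-regular.* If $E$ is an open cover and $e[E]$ refines $C$, then $E^\prec$ is an open cover and $e[E^\prec]\subseteq C^\prec$.

*It is saturated.* If $X\lhd C$, Lemma 2.1 applied to $e_*$ gives $\bigvee e_*[C]=1$.

*It is $T$-complete.* If $b\prec e_*U$, then $e(b)\prec U$ and $b\le e_*e(b)$. So $e_*$ is round by (A1). For $x\in X$, the composite $xe_*$ is then a round morphism below $\dot x$, and hence equals $\hat x$.

Let $F:\wp X\to\Omega$ be a morphism. The inequalities $\mathrm{id}\le e_*e$ and $ee_*\le\mathrm{id}$ give
$$xe_*\le F\iff x\le Fe.$$
By Lemma 3.1, exactly one $x$ satisfies the right-hand side.

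Finally, let $X$ be any saturated $T$-complete space. Then $\eta:X\to PLX$ is bijective. By Lemma 3.3(a), a family $C$ is refined by $\eta^{-1}e[E]$ for some open cover $E$ iff $\bigvee_{U\in C}\langle U\rangle=1$. By Lemma 3.3(b) and saturation, this holds iff $C$ is Cauchy. So $\eta$ is an isomorphism, and $LX$ is admissible by Lemma 3.3(c). ∎

## 4. The special cases

**The choice of $T$.** For $T=\Omega$, we have
$$S(V,U)=\{W:W\between V\Rightarrow W\subseteq U\}.$$
For the inclusion from right to left, take $p=(W\between V)$. Since $U\subseteq X|(U\text{ is inhabited})$, the morphisms $\wp X\to\Omega$ are the filters of inhabited sets that meet all Cauchy covers. Thus $\Omega$-complete means complete.

For $T=2$, we have $S(V,U)={\downarrow}\{X\setminus V,U\}$, and the condition on filters is $\varnothing\notin F$. Thus $2$-complete means strongly complete.

**The choice of $J$.** By Lemma 2.1(b), saturation is automatic for $J=\varnothing$ and means properness for $J=J_0$. This gives the first four rows of the table.

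**Proof of Theorem A.** Take $(T,J)=(\Omega,\varnothing)$. The free frame on the meet-semilattice $\Omega$ is its frame of down-sets, so $B=\Phi$. By Lemma 2.1(b), $b\lhd E$ in $\mathcal OM$ means $\bigvee_{a\in E}(b\to a)=1$. Hence (A1)–(A3) are the three stated conditions. ∎

The third condition cannot be omitted. The one-point locale with $\delta p=p$ satisfies the first two, but fails the third for $b=0$ and $E=\varnothing$.

**Isaev's theorem.** Take $(2,J_0)$. Then $\delta\bot=0$ is forced, so $B=1$ and $P$ is Isaev's functor. Here $b\prec a$ means $\neg b\vee a=1$. So (A1) is regularity, and (A2) is properness. Condition (A3) is automatic: if $b\prec\bigvee E$, apply Lemma 2.1(b) using the cover $\{\neg b\}\cup E$.

**Overt cover spaces.** Take $(\Omega,J_1)$. Then $\delta={!}$ is forced, so again $B=1$. Call the saturated cover spaces *overt*. Condition (A2) now says that the points are strongly dense. For a discrete locale, (A1)–(A3) follow from the cover by singletons.

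Let $X$ be a uniform space, with the cover structure generated by its uniform covers [1, §2]. Write $V\prec_uU$ if $S(V,U)$ is uniform. The *localic completion* $KX$ is the classifying locale of regular Cauchy filters (cf. [7, §4]). Explicitly, it classifies the finite-meet-preserving maps $h$ on $\wp X$ that send uniform covers to covers and satisfy
$$h(U)\le{!}(U\text{ is inhabited}),\qquad h(U)=h^u(U):=\bigvee_{V\prec_uU}h(V).$$

**Corollary 4.1.** *For $(T,J)=(\Omega,J_1)$ and every uniform space $X$, we have $KX\cong LX$. In particular, $KX$ is admissible.*

*For arbitrary uniform spaces $X,Y$, locale maps $KX\to KY$ correspond bijectively to the functions $f$ from $X$ to the regular Cauchy filters of $Y$ such that*
$$X\lhd\big\{\{x:V\in f(x)\}:V\in C\big\}\quad\text{for every uniform cover }C\text{ of }Y.$$

*Proof.* The covers of $X$ that a finite-meet-preserving $h$ sends to covers form a precover structure. So $h$ preserves Cauchy covers once it preserves uniform covers. The inhabitation inequality is equivalent to $h(X|p)={!}p$ for all $p$.

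Let $h$ be a morphism. The argument of Lemma 2.2(a) shows that $h^u$ preserves finite meets and $\delta$. Star-refinement shows that it preserves uniform covers. So $h^u$ is a morphism below $h^\circ$, and Lemma 2.3 gives $h^u=h^\circ$. Hence $KX$ and $LX$ classify the same maps.

Now apply Proposition 3.2 with $i=\eta$ and $r=\langle-\rangle$. By Lemma 3.3(b), the displayed condition says that $k=h_f\langle-\rangle$ preserves uniform covers. This holds if $h_f$ preserves covers.

Conversely, the condition makes $k$ a morphism. For an open cover $E$ of $LY$, put $D=\{V:\langle V\rangle\in{\downarrow}E\}$. Then $Y\lhd D$, so $k[D]$ is a cover, and it refines $h_f[E]$. ∎

## 5. Proof of Theorem C

### 5.1. A base is necessary

Suppose the subcategory contains $M,N$ with $PM\cong I_p$ and $PN\cong D_p$. We show that $p$ holds.

Let $x_0,x_1$ be the points of $N$ corresponding to $0,1$. The constant maps $M\to N$ at $x_0$ and $x_1$ agree on points, because the existence of a point of $M$ implies $p$. By faithfulness they are equal.

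The singletons form a Cauchy cover of $PN$. So some open $a$ has $x_0\in e(a)$ with $e(a)$ contained in a singleton. Then $x_1(a)$ implies $p$, and in $\mathcal OM$ we get
$$1={!}x_0(a)={!}x_1(a)\le{!}p.$$
Thus $\{1\}|p$ is an open cover of $M$, and $\{PM\}|p$ is Cauchy. Every Cauchy cover of $I_p$ is an inhabited family, so $p$ holds.

The space $D_p$ is always proper, and $I_p$ is proper when $\neg\neg p$. The hypothesis of C(1) therefore gives $\neg\neg p\Rightarrow p$ for all $p$, which is excluded middle. If the image contains all complete cover spaces, taking $p=\bot$ gives a contradiction. ∎

### 5.2. Maximality

Take $(T,J)=(\Omega,\varnothing)$. Let $N\in\mathcal K$ and $X=PN$. It suffices to prove that the precover space $X$ is a complete cover space. Then $PN\cong PLX$, and full faithfulness gives $N\cong LX$.

Identify each complete cover space $Y$ with $PLY$. By hypothesis, each cover map $u:Y\to X$ comes from a unique map $\bar u:LY\to N$ over $\Phi$. Likewise, a cover map $v:Y'\to Y$ of complete spaces comes from a unique $Lv$, and $\overline{uv}=\bar u\circ Lv$.

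Lemma 3.3(a) gives $(Lv)^*\langle U\rangle\le\langle v^{-1}U\rangle$. The left side is a round morphism in $U$, so Lemma 2.3 gives
$$(Lv)^*\langle U\rangle=\bigvee_{W\prec U}\langle v^{-1}W\rangle.\tag{1}$$

**Test spaces.** Let $Z=(\wp X)^{\mathbb N}\times\{0,1\}^{\mathbb N}\times X$, with elements $(\alpha,t,x)$. Let $\Sigma$ be its family of singletons. Give $Z$ the least precover structure containing the following covers, where a condition in braces denotes the subset it defines:

- (a) $\{\{\alpha_n=U\}:U\subseteq X\}$ and $\{\{t_n=0\},\{t_n=1\}\}$, for each $n$;
- (b) $\{\{t_n\ne r_n\}:n\in\mathbb N\}\cup\Sigma$, for each $r\in\{0,1\}^{\mathbb N}$;
- (c) $\{\{\alpha_n=U\}:n\in\mathbb N,\ U\in C\}\cup\Sigma$, for each Cauchy cover $C$ of $X$.

Every member $W$ of these covers satisfies $W\prec W$. For coordinate sets, use (a). For a singleton $\{(\alpha,t,x)\}$, use (b) with $r=t$. The cover space axiom need only be checked on generating covers [1, Lemma 2.21], so $Z$ is a cover space.

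Each subset $R\subseteq Z$ is a cover space whose Cauchy covers are those refined by traces of Cauchy covers of $Z$ [1, §3]. *Every such $R$ is complete.* To see this, let $F$ be a filter of inhabited subsets of $R$ meeting all Cauchy covers. For each $n$, there is a unique $r_n$ with $R\cap\{t_n=r_n\}\in F$. The cover (b) for this $r$ forces $F$ to contain some $R\cap\{z\}$. So $z\in R$ and $F=\dot z$. Thus all these filters are principal, $\hat z=\dot z$, and completeness follows.

Put
$$Y=\{(\alpha,t,x):x\in\alpha_n\text{ for all }n\},\qquad f(\alpha,t,x)=x.$$
The covers (c) make $f:Y\to X$ a cover map. For $V\subseteq X$, put $Y^V=f^{-1}V$. Let $g=\bar f$, and let $g_V:LY^V\to N$ be the lift of the restriction of $f$. For $a\in\mathcal ON$, define
$$V\Vdash a\iff g_V^*(a)=1.$$
This relation is preserved when $V$ shrinks, since $g_{V'}$ factors through $g_V$ for $V'\subseteq V$.

A *word* is a finite sequence $s=((U_0,i_0),\dots,(U_{k-1},i_{k-1}))$ in $\wp X\times\{0,1\}$. Let $Y_s\subseteq Y$ consist of the elements whose sequence $(\alpha_n,t_n)_n$ begins with $s$. Put $|s|=\bigcap_{j<k}U_j$. Extending $s$ by copies of $(X,0)$ shows that $f[Y_s]=|s|$. Also $Y_s\prec Y_s$, by Lemma 2.2(a).

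**Claim 1.** *If $C$ is a Cauchy cover of $Y$ and $s$ is a word, then in $X$*
$$|s|\lhd\{|s'|:s'\text{ extends }s,\ Y_{s'}\in{\downarrow}C\}.$$

It suffices to prove this for Cauchy covers $C$ of $Z$. The covers having this property for all $s$ satisfy (CT) and (CE). They satisfy (CG) by transitivity of $\lhd$, extending the word twice. It remains to check the generators. Let $k$ be the length of $s$.

For (a), append copies of $(X,0)$ until the length exceeds $n$. For (b), append $(X,1-r_k)$. Neither operation changes $|s|$. For (c), append $(U,0)$ for each $U\in C$, and use $|s|\lhd\{|s|\cap U:U\in C\}$.

**Claim 2.** *If $V\Vdash a$, then $\langle Y^V\rangle\le g^*a$ in $\mathcal OLY$, and $V\prec e(a)$ in $X$.*

Put $G=f^{-1}e(a)=e(g^*a)$ and
$$E=\{W\subseteq Y:\exists U,U',\ W\prec U\prec U',\ \langle U'\rangle\le g^*a\}.$$
The open $g^*a$ is the join of the $\langle U\rangle$ with $U\prec U'$ and $\langle U'\rangle\le g^*a$ for some $U'$. Applying (1) to the inclusion $Y^V\to Y$ gives
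$$1=g_V^*a=\bigvee_{W\in E}\langle W\cap Y^V\rangle.$$
By Lemmas 3.3(b) and 2.1(b), the traces of $E$ form a Cauchy cover of $Y^V$. Hence $C_0=\{W_0:W_0\cap Y^V\in{\downarrow}E\}$ is Cauchy in $Y$. So $Y^V\lhd E$, which gives $\langle Y^V\rangle\le g^*a$.

Every $W\in E$ satisfies $W\prec G$, because its witnesses satisfy $U\subseteq e\langle U'\rangle\subseteq G$. If $W_0\cap Y^V\subseteq W\in E$ and $W_1\in S(W,G)$, then $W_0\cap W_1\in S(Y^V,G)$. Applying (G) to $C_0$ shows that $S(Y^V,G)$ is Cauchy.

If $Y_s$ belongs to this down-set, then $|s|\in S(V,e(a))$, because $f[Y_s]=|s|$. Claim 1 for the empty word now shows that $S(V,e(a))$ is Cauchy.

**Claim 3.** *If $\langle Y_s\rangle\le g^*a$, then $|s|\Vdash a$.*

Let $\sigma:Z\to Z$ prefix the sequences by $s$ and keep $x$. The inverse image of each generating cover is refined by $\{Z\}$ or by a generating cover of the same type. So $\sigma$ is a cover map.

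It restricts to a map $\sigma:Y^{|s|}\to Y$ with image in $Y_s$, and $f\sigma$ is the restriction of $f$. Uniqueness of lifts gives $g_{|s|}=g\circ L\sigma$. Since $Y_s\prec Y_s$, formula (1) gives $(L\sigma)^*\langle Y_s\rangle=1$. Hence $g_{|s|}^*a=1$.

**Claim 4.** *If $E\subseteq\mathcal ON$ and $V\Vdash\bigvee E$, then $V\lhd\{V':\exists a\in E,\ V'\Vdash a\}$.*

Take the one-letter word $s=((V,0))$ and the down-set $D=\{W:\exists a\in E,\ \langle W\rangle\le g^*a\}$. Claim 2 gives
$$\langle Y_s\rangle\le\langle Y^V\rangle\le\bigvee_{W\in D}\langle W\rangle.$$
Since $Y_s\prec Y_s$, Lemma 3.3(b) gives $Y_s\lhd D$. So $\{W:W\cap Y_s\in D\}$ is Cauchy. Claim 1 yields $V\lhd\{|s'|:Y_{s'}\in D\}$. Now apply Claim 3.

**Claim 5.** *If $x\in e(a)$, then $\{x\}\Vdash a$.*

The restriction of $f$ to $Y^{\{x\}}$ factors through the cover map $x:1\to X$. The open $\bar x^*a$ contains the point of $PL1$, so it lies above a generator $\langle U\rangle$ containing that point. Then $U=1$ and $\bar x^*a=1$. Hence $g_{\{x\}}^*a=1$.

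**Conclusion.** If $E$ is an open cover of $N$, then $X\Vdash\bigvee E$. By Claims 4 and 2, $\{V:\exists a\in E,\ V\prec e(a)\}$ is Cauchy. Thus $X$ is a cover space.

By Claims 5 and 2, $x\in e(a)$ iff $e(a)\in\hat x$. So $x\mapsto\hat x$ is injective.

Let $F:\wp X\to\Omega$ be a morphism. Define $y:\mathcal ON\to\Omega$ by
$$y(a)\iff\exists V\in F,\ V\Vdash a.$$
This map preserves finite meets, because $\Vdash$ is preserved when $V$ shrinks. It preserves joins by Claim 4 and Lemma 2.1. Claim 2 gives $y\le Fe$, so $y(\delta p)$ implies $p$. Conversely, $p$ implies $\delta p=1$. Hence $y\in X$.

The filter $ye_*$ meets every Cauchy cover. It is contained in $\dot y$, and also in $F$, since $ye_*\le Fee_*\le F$. By Lemma 2.3, $\hat y\subseteq ye_*\subseteq F$. Any point with this property has neighbourhood filter $F^\circ$, so it is unique. Thus $X$ is complete. ∎
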